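# The Entangling Range of Markovian Hybrid Theories of Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybrid models of classical gravity can entangle quantum matter, but the known thresholds concern linearized motion or effective qubits. We remove both restrictions. For any number of particles confined to two regions, a single inequality decides whether the evolution is implementable by local operations and classical communication (LOCC) or creates distillable entanglement. We then determine which models stop entangling beyond a finite distance. For a monotone noise spectrum $\tilde D(k)$ and a force that is Newtonian at large distances, this happens if and only if $\tilde D$ diverges at least as $k^{-4}$ at small $k$ and $\int^\infty k^{-2}\log\tilde D\,dk$ converges. The Tilloy–Diósi model violates both conditions: it has no critical distance, and it entangles every pure product state of two particles. Finally, any model that is Newtonian and non-entangling beyond a distance $\ell$ must decohere a superposition of size $L\ge7\ell$ at a rate of at least $(Gm^2/\hbar\ell)\sqrt{L/\ell-7}$. This exceeds the known noise floors by an unbounded factor, and for $L\gg\ell$ it is optimal within a factor $3.5$.

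## I. Introduction

Whether the gravitational field is quantum is still an open experimental question. The proposals to detect gravitationally induced entanglement [1,2] address it through the fact that LOCC cannot entangle. Their reach depends on whether a classical field acts on matter as an LOCC channel. This can be examined in Markovian hybrid models [3–6], which reproduce the Newtonian interaction at the price of some noise.

Angeli and Carlesso [7] showed that such models can entangle. They linearized the Tilloy–Diósi (TD) model, which combines the Newtonian potential with Diósi–Penrose noise, and found entanglement only at distances $d\lesssim0.85R_0$, where $R_0$ is the smearing length. They interpreted $R_0$ as the distance over which the classical field carries quantum information. Trillo and Navascués [8] found the same threshold for two-branch superpositions, and $2.21R_0$ in a transverse geometry.

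Three recent works go further. Braccini *et al.* [9] excluded entanglement without smearing for collinear two-branch states separated by a plane. Layton and Panella [10] showed that interleaved plates become entangled in the unsmeared Diósi–Penrose model. They also proved that the two-qubit reduction of a hybrid model is LOCC whenever it is not entangling. Wang, Pedernales and Plenio [11] gave an operator-norm separability test for two encoded qubits, and used higher orders in the displacement to expose entanglement under arbitrarily strong collapse noise.

A related line of work asks how much noise a non-entangling model must produce [12–15]. For two masses $m$ at distance $d$, each delocalized over $\delta x\ll d$, the decoherence rates must add up to at least $Gm^2\delta x^2/\hbar d^3$ [13].

These results concern particular truncations, encodings or geometries. Here we ask which hybrid models are LOCC for *all* matter separated by more than some fixed distance, and how much decoherence this costs. Section II gives an exact LOCC criterion, with no restriction on the states or on the dimension. Section III uses it to classify the models of finite entangling range, to treat the TD model without linearization, and to obtain the decoherence floor. Section IV concludes, and the appendices contain the proofs. We set $\hbar=1$ except in final estimates.

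## II. Entanglement and LOCC in Markovian master equations

Let two parties, Alice and Bob, have configurations $x\in X$ and $y\in Y$, with Hilbert spaces $L^2(X)$ and $L^2(Y)$. Each of $X,Y$ is a finite set or the closure of an open subset of a Euclidean space. We consider

$$
\partial_t\hat\rho=-i[\hat H_A+\hat H_B+U(\hat x,\hat y),\hat\rho]-\frac12\sum_j[\hat L_j,[\hat L_j,\hat\rho]],\qquad \hat L_j=\alpha_j(\hat x)+\beta_j(\hat y). \tag{1}
$$

The local Hamiltonians $\hat H_{A},\hat H_B$ are arbitrary self-adjoint operators. The interaction $U$ is real, bounded and continuous. The vectors $\alpha=(\alpha_j)$ and $\beta=(\beta_j)$ are bounded continuous functions with values in a real separable Hilbert space.

A *neutral weight* on $X$ is a finite sum $f=\sum_if_i\delta_{x_i}$ with $f_i\in\mathbb C$ and $\sum_if_i=0$. For neutral weights $f$ on $X$ and $g$ on $Y$, put

$$
\alpha(f)=\sum_if_i\alpha(x_i),\qquad \beta(g)=\sum_jg_j\beta(y_j),\qquad U(f,g)=\sum_{ij}\bar f_ig_jU(x_i,y_j),
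$$

$$
\mathcal R(f,g)=\|\alpha(f)-\beta(g)\|^2+2\,\mathrm{Im}\,U(f,g). \tag{2}
$$

Scalar products are antilinear in the first argument. We call a channel LOCC if it lies in the closure of the finite-round LOCC protocols, under trace-norm convergence on each input. Such channels preserve separability.

**Theorem 1.**

*(a) If $\mathcal R(f,g)<0$ for some $f,g$, then Eq. (1) is entangling. Every pure product state whose position distributions contain the points of $f$ and $g$ in their supports becomes distillable for all sufficiently small $t>0$.*

*(b) If $\mathcal R(f,g)\ge0$ for all $f,g$, and $X,Y$ are compact, then the evolution is LOCC for every $t\geq 0$. This remains true if $\hat H_A,\hat H_B$ also act on local ancillas.*

The proof is in Appendix A. Part (a) uses the short-time partial transposition argument of Refs. [8,16]. Part (b) decomposes the generator into measurement-and-feedback steps of the kind studied in Refs. [3,17]. It extends the two-qubit equivalence of Ref. [10] to arbitrary dimension. In particular, on compact configuration spaces no equation of the form (1) produces only bound entanglement, or preserves separability without being LOCC.

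Multiplying $g$ by arbitrary complex numbers shows that $\mathcal R\ge0$ is equivalent to

$$
|\langle\alpha(f),\beta(g)\rangle+iU(f,g)|\le\|\alpha(f)\|\,\|\beta(g)\|\quad\text{for all }f,g. \tag{3}
$$

For one coordinate per party, linear $\alpha,\beta$ and $U=cxy$, this reads $\det\kappa\ge c^2$, with $\kappa$ the Kossakowski matrix. That is the criterion of Refs. [7,12].

We will also need a consequence for real weights $f,f',g$. Requiring $\mathcal R(f'+i\epsilon f,g)\ge0$ for all real $\epsilon$ gives

$$
|U(f,g)|\le\|\alpha(f)\|\,\|\beta(g)-\alpha(f')\|. \tag{4}
$$

Thus only the part of Bob's noise that cannot be predicted from Alice's noise protects against entanglement.

## III. Entangling range in models of classical gravity

The translation-invariant continuous hybrid models of Newtonian gravity [4–6,9,10] have master equations of the form

$$
\partial_t\hat\rho=-i\Big[\hat H_0+\frac12\iint V(\mathbf x-\mathbf y)\hat m(\mathbf x)\hat m(\mathbf y),\hat\rho\Big]-\frac12\iint D(\mathbf x-\mathbf y)[\hat m(\mathbf x),[\hat m(\mathbf y),\hat\rho]], \tag{5}
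$$

where $\hat m$ is the mass density. We denote Fourier transforms by a tilde and write $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. The potential is

$$
\tilde V(\mathbf k)=-4\pi G\,\tilde h(k)^2/k^2, \tag{6}
$$

where the smearing function $h$ is a bounded radial probability density. If $h$ is supported in a ball of radius $r$, then $V=-G/|\mathbf x|$ exactly for $|\mathbf x|\ge2r$.

The noise spectrum $\tilde D\ge0$ is an even function and includes any smearing of the noise. We assume throughout that the heating rate of a particle of mass $m$ is finite:

$$
P=\frac m2\int_{\mathbf k}k^2\tilde D<\infty. \tag{7}
$$

Only the differences $D(0)-D(\mathbf x)$ enter Eq. (5), and Eq. (7) makes them finite.

A *region* is the closure of a nonempty bounded open set. Confine Alice's particles to a region $A$ and Bob's to a disjoint region $B$, with no coupling between them in $\hat H_0$. Then Eq. (5) has the form (1), with $\alpha=\sum_im_i(e^{-i\mathbf k\cdot\mathbf x_i}-1)$ and similarly for $\beta$. These vectors belong to the real space of functions $F\in L^2(\tilde D\,d^3k/(2\pi)^3)$ with $F(-\mathbf k)=\overline{F(\mathbf k)}$.

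Neutral weights on configurations give neutral weights on $A$ and $B$. We are therefore led to the condition

$$
\Big|\int_{\mathbf k}(\tilde D+i\tilde V)\,\overline{\tilde f}\,\tilde g\Big|\le\|f\|_D\|g\|_D,\qquad \|f\|_D^2=\int_{\mathbf k}\tilde D|\tilde f|^2, \tag{8}
$$

for all neutral $f$ on $A$ and $g$ on $B$. If it holds, the evolution is LOCC for any number of particles in the two regions. If it fails, one particle in each region suffices to create entanglement, whatever the masses, and we call the pair $(A,B)$ *entangling*. The *entangling range* of the model is

$$
\ell_*=\sup\{\operatorname{dist}(A,B):(A,B)\text{ is entangling}\}.
$$

The LOCC argument applies to all sufficiently separated systems exactly when $\ell_*<\infty$.

### A. Models with a finite range

Two properties of the noise decide the matter, one at short and one at long wavelengths:

$$
\text{(UV)}\quad\int_1^\infty\frac{\log\tilde D(k)}{k^2}\,dk>-\infty,\qquad\qquad\text{(IR)}\quad\liminf_{k\to0}k^4\tilde D(k)>0.
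$$

**Theorem 2.** *Let $\tilde D$ be a nonincreasing function of $k=|\mathbf k|$.*

*(i) If (UV) fails, every pair of regions is entangling, however small and distant.*

*(ii) If (IR) fails, then $\ell_*=\infty$.*

*(iii) Let $h$ have compact support. If (UV) holds, regions of any given diameter are non-entangling once they are far enough apart. If (IR) also holds, then $\ell_*<\infty$.*

*Hence, for compactly supported $h$, the range is finite if and only if (UV) and (IR) both hold.*

The three parts are proved in Appendices B, C and D. Part (ii) does not need monotonicity or isotropy, provided the lower limit in (IR) is taken up to null sets. Neither condition depends on the overall strength of the noise, so multiplying the noise by a constant cannot repair a violation.

The two mechanisms are different. When (UV) fails, the noise is so smooth that its values in any region determine it everywhere. The right side of Eq. (4) can then be made arbitrarily small.

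For (IR), let each particle be delocalized over a stack of planes, with the two stacks interleaved. This is a periodic version of the geometry of Ref. [10]. A slow modulation of wavenumber $k$ feels a coupling of order $G/k^2$, while the noise that distinguishes the stacks stays bounded as $k\to0$. The noise common to both stacks must then dominate the *square* of the coupling.

A $k^{-4}$ spectrum is known to arise in models built from local monitoring of the mass density [4,5,9]. Part (ii) shows that it is forced by the absence of long-distance entanglement, however the model is built.

### B. Tilloy–Diósi model

In the normalization of Ref. [8], the TD model has

$$
\tilde D=-\tilde V=4\pi G\,e^{-k^2R_0^2}/k^2. \tag{9}
$$

It violates both (UV) and (IR). Appendix B also gives a stronger statement.

**Corollary.** *In the TD model, for every $R_0>0$ and any local Hamiltonians, every pure product state in $L^2(\mathbb R^3)\otimes L^2(\mathbb R^3)$ is entangled, and distillable, for all sufficiently small $t>0$. The same holds if the noise is multiplied by any positive constant.*

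This includes the Gaussian initial states of Ref. [7], at any separation.

An explicit estimate shows what the linearization misses. By Eq. (9), condition (8) fails exactly when $|\langle f,g\rangle_D|>\|f\|_D\|g\|_D/\sqrt2$. This is guaranteed if $\|g-f\|_D^2<\frac12\|g\|_D^2$. Take for $g$ a dipole at $d\,\mathbf e_z$, and for $f$ its multipole expansion about the origin:

$$
\tilde g=k_ze^{-ik_zd},\qquad\tilde f=k_z\sum_{j=0}^{n-1}\frac{(-ik_zd)^j}{j!}.
$$

Both are limits in $\|\cdot\|_D$ of finite differences supported arbitrarily close to the respective points. Taylor's theorem gives $|\tilde g-\tilde f|\le|k_z|^{n+1}d^n/n!$. Also, $\int_{\mathbf k}\tilde Dk_z^{2j}$ is proportional to $\Gamma(j+\frac12)/[(2j+1)R_0^{2j}]$. Therefore

$$
\frac{\|g-f\|_D^2}{\|g\|_D^2}\le\frac{(d/R_0)^{2n}}{(n!)^2}\prod_{j=1}^n\frac{(2j+1)^2}{2(2j+3)}\le\frac{(d/R_0)^{2n}}{n!}. \tag{10}
$$

Since $n!>2(n/e)^n$, any order $n\ge e\,(d/R_0)^2$ reveals entanglement at distance $d$. The threshold $0.85R_0$ is what remains when only axial dipoles are kept. In the full model, $R_0$ controls the multipole order that suffices, and it imposes no maximal distance.

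We claim no lower bound on the amount of this entanglement. For narrow wave packets and $d\gg R_0$ we expect it to be unobservably small, so the experimental forecasts of Refs. [7–9] should be unaffected.

Simple modifications do not give a finite range. Diósi–Penrose noise violates (IR) with any smearing function. The locally monitored model of Ref. [4] satisfies (IR), but violates (UV) when its smearing is Gaussian.

### C. The decoherence required by a finite range

A particle superposed over a distance $L$ loses coherence at the rate

$$
\Lambda(L)=m^2\int_{\mathbf k}\tilde D(\mathbf k)\Big(1-\frac{\sin kL}{kL}\Big), \tag{11}
$$

averaged over the direction of the superposition. The next result assumes neither monotonicity nor isotropy.

**Theorem 3.** *Let $h$ be supported in a ball of radius $\ell/2$, so that Newton's law is exact beyond $\ell$. If $\ell_*\le\ell$, then for all $L\ge7\ell$*

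$$
\Lambda(L)\ge\frac{Gm^2}{\hbar\ell}\sqrt{\frac L\ell-7}, \tag{12}
$$

$$
P\,\Lambda(L)\ge\frac{G^2m^3}{6\,\ell^5}\,(L-7\ell). \tag{13}
$$

*Conversely, for each $\ell$ and $L$ there is such a model with $\Lambda(L)\le3.5\,(Gm^2/\hbar\ell)\sqrt{L/\ell}$.*

The lower bounds are proved in Appendix C and the converse in Appendix D. The two-branch floor of Ref. [13] is at most of order $Gm^2/\hbar\ell$, which is the largest Newtonian phase rate available at separations beyond $\ell$. The true floor is larger by a factor of order $\sqrt{L/\ell}$. The model that approaches it depends on $L$. In any fixed model, Eq. (13) forces the decoherence rate to grow at least linearly in $L$.

The theorem also applies to identical rigid spheres, with their form factor absorbed in $\tilde D$ and $h$, and with $\ell$ measured between centers. For $m=10^{-14}\,$kg, $\ell=10\,\mu$m and $L=250\,\mu$m, the right side of Eq. (12) is about $27\,\mathrm s^{-1}$. A smaller rate, measured on a single body, would exclude every model (5) that is Newtonian and LOCC beyond $10\,\mu$m.

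## IV. Conclusion

For matter confined to two regions, the hybrid dynamics (5) is either LOCC or able to create distillable entanglement, and Eq. (8) tells which. Being LOCC beyond a finite distance requires noise that is not too smooth at short wavelengths and that diverges at least as $k^{-4}$ at long ones. The TD model meets neither requirement, and its known critical distances belong to restricted families of states or to the linearized equation. Models of finite range pay with a decoherence rate that never saturates.

The results have three limitations. They do not cover jump, dissipative or non-Markovian models. The classification in Theorem 2 assumes a monotone spectrum and, for sufficiency, a compactly smeared potential. Finally, the entangling configurations used in the proofs are not experimental proposals, although testing Eq. (12) does not require preparing them.

## Appendix A: Proof of Theorem 1

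Write the generator of Eq. (1) as $\mathcal L_0+\mathcal L$, with $\mathcal L_0=-i[\hat H_A+\hat H_B,\cdot\,]$. The map $\mathcal L$ multiplies the kernel $\rho(x,y;x',y')$ by

$$
\lambda(x,y;x',y')=-i[U(x,y)-U(x',y')]-\tfrac12\|\alpha(x)+\beta(y)-\alpha(x')-\beta(y')\|^2. \tag{A1}
$$

Multiplication of a kernel $\rho(z;z')$ by $\langle\Phi(z),\Psi(z')\rangle$, with real vectors $\Phi,\Psi$, is the partial trace of $\Phi(\hat z)\hat\rho\,\Psi(\hat z)^\dagger$ over the vector index. Its norm on trace-class operators is thus at most $\sup\|\Phi\|\sup\|\Psi\|$, also with ancillas. Expanding (A1) shows that $\mathcal L$ is bounded, and that it is norm continuous under uniform changes of $\alpha,\beta,U$.

### 1. Partially transposed state

Let the initial state be $\psi\otimes\phi$, and put $p=|\psi|^2$, $q=|\phi|^2$. Spread each point of $f$ over a small neighborhood, with density proportional to $p$, and do the same for $g$ with $q$. This gives measures $f=F_Ap$ and $g=F_Bq$, with $F_A,F_B$ bounded and of zero mean. By continuity we still have $\mathcal R(f,g)<0$.

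The interaction picture of $\mathcal L_0$ differs from the Schrödinger picture by local unitaries. In it, Duhamel's formula gives $\hat\rho_t=\hat\rho_0+t\mathcal L\hat\rho_0+o(t)$ in trace norm. Partial transposition in the position basis preserves the Hilbert–Schmidt norm, so the remainder stays $o(t)$ in expectation values. Define

$$
\chi(x,y)=\psi(x)\bar\phi(y)\,\xi(x,y),\qquad\xi=F_A(x)+F_B(y).
$$

Then

$$
\langle\chi|\hat\rho_t^{\rm PT}|\chi\rangle=\mathbb E\big[\,\overline{\xi(x,y)}\,\xi(x',y')\,\{1+t\lambda(x,y';x',y)\}\big]+o(t),
$$

where $x,x'$ have density $p$, $y,y'$ have density $q$, and all four are independent.

Because $\xi$ has zero mean, a term in the braces contributes only if it depends on both a primed and an unprimed variable. These terms are

$$
t\,\big[\langle\alpha(x)-\beta(y),\alpha(x')-\beta(y')\rangle-iU(x,y')+iU(x',y)\big].
$$

They contribute $t\|\alpha(f)-\beta(g)\|^2$, $-itU(f,g)$ and $it\overline{U(f,g)}$ respectively. Hence

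$$
\langle\chi|\hat\rho_t^{\rm PT}|\chi\rangle=t\,\mathcal R(f,g)+o(t),
$$

which is negative for small $t>0$. Since $\chi$ has Schmidt rank at most two, local projections yield an entangled two-qubit state. The state is therefore distillable [18], which proves (a).

### 2. LOCC protocol

*Step 1: one observable per party.* Let $a(x),b(y)$ be real functions. Write $a'=a(x')$, $\Delta a=a-a'$ and $a_c=(a+a')/2$, and likewise for $b$. We claim that multiplication by $e^{t\lambda_\theta}$ is LOCC, where

$$
\lambda_\theta=-\tfrac12(\Delta a^2+\Delta b^2)-\cos\theta\,\Delta a\Delta b-i\sin\theta\,(ab-a'b').
$$

Alice measures with the Kraus operators

$$
\hat K_w=(2\pi t)^{-1/4}\exp[-(w-\sqrt2\,t\,\hat a\sin\theta)^2/4t],\qquad w\in\mathbb R,
$$

and announces $w$. The parties then apply the product unitary $\exp[-iw(\hat a\cos\theta+\hat b)/\sqrt2]$. The Gaussian integral over $w$ multiplies the kernel by

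$$
\exp t\Big[-\tfrac14(\Delta a^2+\Delta b^2+2\cos\theta\,\Delta a\Delta b)-i\sin\theta\,a_c\Delta b-\tfrac i2\sin\theta\cos\theta\,(a^2-a'^2)\Big].
$$

Alice removes the last term with a local unitary. The parties repeat the procedure with their roles exchanged. Since $a_c\Delta b+b_c\Delta a=ab-a'b'$, the result is $e^{t\lambda_\theta}$.

*Step 2: finitely many configurations.* Partition $X$ and $Y$ into finitely many cells, and replace each argument of $\alpha,\beta,U$ by a representative point of its cell. Condition (3) is inherited. Fix $x_0,y_0$. Let $\mathbf a(x)$ be the coordinates of $\alpha(x)-\alpha(x_0)$ in an orthonormal basis of the real span of these vectors, and define $\mathbf b(y)$ in the same way.

By Eq. (3), $U(f,g)$ vanishes if $\alpha(f)=0$ or $\beta(g)=0$. Hence $U(x,y)=\mathbf a^TM\mathbf b$ plus local terms, for a real matrix $M$. Let $C$ be the matrix of scalar products between the two bases, and put $Z=C+iM$. Up to local Hamiltonian terms,

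$$
\lambda=-\tfrac12(|\Delta\mathbf a|^2+|\Delta\mathbf b|^2)-\Delta\mathbf a^T(\mathrm{Re}Z)\Delta\mathbf b-i\big[\mathbf a^T(\mathrm{Im}Z)\mathbf b-\mathbf a'^T(\mathrm{Im}Z)\mathbf b'\big]. \tag{A2}
$$

Condition (3) says that $\|Z\|\le1$. We may take $Z$ square, by padding $\mathbf a$ or $\mathbf b$ with zeros.

Writing each singular value of $Z$ as $(e^{is}+e^{-is})/2$ expresses $Z$ as the average of two unitaries. The multiplier (A2) is affine in $Z$, and all multipliers commute. It therefore suffices to treat unitary $Z$.

For unitary $Z$, the matrix $Z^TZ$ is symmetric and unitary, so its real and imaginary parts are commuting real symmetric matrices. Thus $Z^TZ=O_2^Te^{2i\Theta}O_2$, with $O_2$ real orthogonal and $\Theta=\mathrm{diag}(\theta_j)$ real. The matrix $O_1^T=ZO_2^Te^{-i\Theta}$ is both unitary and complex orthogonal, hence real. So $Z=O_1^Te^{i\Theta}O_2$.

In the observables $(O_1\mathbf a)_j$ and $(O_2\mathbf b)_j$, Eq. (A2) becomes $\sum_j\lambda_{\theta_j}$. Step 1 implements each term.

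*Step 3: limits.* On compact $X,Y$ the functions $\alpha,\beta,U$ are uniformly continuous. As the cells shrink, the generators of Step 2 converge to $\mathcal L$ in norm, so $e^{t\mathcal L}$ is LOCC. The Trotter formula for a bounded perturbation gives

$$
e^{t(\mathcal L_0+\mathcal L)}\hat\rho=\lim_{n\to\infty}\big(e^{t\mathcal L_0/n}e^{t\mathcal L/n}\big)^n\hat\rho .
$$

Every factor is LOCC, which proves (b). ∎

## Appendix B: Short wavelengths

We use the following theorem of Beurling [19].

> Let $\mu$ be a finite complex measure on $\mathbb R$ with $\int_1^\infty K^{-2}\log|\mu|((K,\infty))\,dK=-\infty$. If its Fourier transform vanishes on a set of positive Lebesgue measure, then $\mu=0$.

For Gaussian tails, as in the TD model, the transform is analytic and this statement is elementary.

Assume that (UV) fails. Let $A$ be any set of positive measure and $B$ any set with at least two points.

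*Neutral weights on $A$ are dense in $L^2(\tilde D)$.* By monotonicity and Eq. (7), for any $K,K'>0$,

$$
\int_{k>K}\tilde D\,d^3k\le\tfrac{4\pi}3K'^3\tilde D(K)+K'^{-2}\!\int k^2\tilde D\,d^3k.
$$

The choice $K'=\tilde D(K)^{-1/5}$ bounds the left side by a constant times $\tilde D(K)^{2/5}$. If $\tilde D(K)=0$, the left side vanishes.

Let $F\in L^2(\tilde D)$ be orthogonal to $\tilde f$ for every neutral $f$ on $A$. Choose $\mathbf u\ne0$ so small that $A\cap(A-\mathbf u)$ has positive measure, and put

$$
T=\tilde D\,\bar F\,(e^{-i\mathbf k\cdot\mathbf u}-1).
$$

By Cauchy–Schwarz, $T$ is integrable, and $\int_{k>K}|T|$ is at most a constant times $\tilde D(K)^{1/5}$. Orthogonality to the weights $\delta_{\mathbf x+\mathbf u}-\delta_{\mathbf x}$ means that $\Psi(\mathbf x)=\int Te^{-i\mathbf k\cdot\mathbf x}d^3k$ vanishes on $A\cap(A-\mathbf u)$.

On each line parallel to a coordinate axis, $\Psi$ is the Fourier transform of a measure satisfying Beurling's tail condition. By Fubini, a positive-measure family of lines parallel to the first axis meets the zero set in positive length. So $\Psi$ vanishes on all of these lines. Repeating the argument along the other two axes gives $\Psi\equiv0$. Hence $T=0$, and $F=0$ in $L^2(\tilde D)$.

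*The criterion fails.* Any real neutral $g$ on $B$ is now a limit of neutral weights $f'$ on $A$. They can be taken real, because $\|f\|_D^2=\|\mathrm{Re}f\|_D^2+\|\mathrm{Im}f\|_D^2$. If Eq. (8) held, Eq. (4) would give $\sum_{ij}f_ig_jV(\mathbf x_i-\mathbf y_j)=0$ for all real neutral $f,g$.

For distinct $\mathbf y,\mathbf y'\in B$, the $C^1$ function $V(\mathbf x-\mathbf y)-V(\mathbf x-\mathbf y')$ would then be constant on $A$. Its gradient would vanish almost everywhere on $A$. But $h*h$ is nonnegative, continuous and positive at the origin, so by Gauss's law $\nabla V(\mathbf x)$ is a nonzero multiple of $\mathbf x$ for $\mathbf x\neq0$. The two gradients can agree only on the line through $\mathbf y$ and $\mathbf y'$, which is a null set. This contradiction proves Theorem 2(i).

For the Corollary, the spectrum (9) is integrable, so $\alpha$ and $\beta$ are bounded on all of $\mathbb R^3$. The supports of $|\psi|^2$ and $|\phi|^2$ have positive measure. Take them as $A$ and $B$, and apply Theorem 1(a). ∎

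## Appendix C: Long wavelengths

Assume $\ell_*\le\ell<\infty$, and choose units with $\ell=1$. Then Eq. (8) holds for all neutral weights whose supports are at distance at least $1$. Indeed, a violation would survive a slight dilation and the thickening of the points into small balls.

Equation (8) extends to finite complex measures of zero total mass and finite first moment, with supports at distance at least $1$. This follows by truncation and Riemann sums, because $\|\delta_{\mathbf x}-\delta_{\mathbf x'}\|_D\le\text{const}\,|\mathbf x-\mathbf x'|$ and $V$ is bounded and continuous.

### 1. Interleaved stacks

Take $\mathbf p$ in the shell $S=\{\pi/2\le|\mathbf p|\le\pi\}$. Let $\tilde u$ be smooth with compact support in $0<k<1/2$, and define

$$
f=u(\mathbf x)\sum_{n\in\mathbb Z}e^{in\mathbf p\cdot\mathbf x},\qquad g=u(\mathbf x)\sum_{n\in\mathbb Z}(-1)^ne^{in\mathbf p\cdot\mathbf x}.
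$$

By Poisson summation, these are rapidly decaying measures on the planes $\mathbf p\cdot\mathbf x\in2\pi\mathbb Z$ and $\mathbf p\cdot\mathbf x\in\pi+2\pi\mathbb Z$. The two stacks are at distance $\pi/|\mathbf p|\ge1$. The transforms $\tilde f,\tilde g$ are sums of disjoint translates of $\pm\tilde u$ and vanish at the origin, so both measures have zero total mass. Put

$$
E=\sum_{n\text{ even}}\tilde D(\mathbf k+n\mathbf p),\quad O=\sum_{n\text{ odd}}\tilde D(\mathbf k+n\mathbf p),\quad W=\sum_n(-1)^n\tilde V(\mathbf k+n\mathbf p).
$$

Equation (8) becomes

$$
\Big|\int_{\mathbf k}|\tilde u|^2(E-O+iW)\Big|\le\int_{\mathbf k}|\tilde u|^2(E+O)<\infty.
$$

Concentrating $\tilde u$ at Lebesgue points gives

$$
4EO\ge W^2\quad\text{for almost every }\mathbf k\text{ with }k<1/2. \tag{C1}
$$

Let $k_\parallel$ be the component of $\mathbf k$ along $\mathbf p$. Then

$$
\sum_{n\text{ odd}}\frac1{|\mathbf k+n\mathbf p|^2}\le\sum_{n\text{ odd}}\frac1{(k_\parallel+n|\mathbf p|)^2}=\frac{\pi^2}{4|\mathbf p|^2\cos^2(\pi k_\parallel/2|\mathbf p|)}\le\frac1{\cos^2(1/2)}<2.
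$$

The even terms of $-W$ are nonnegative and $0\le\tilde h^2\le1$. Therefore

$$
-W\ge4\pi G\,\big(\tilde h(k)^2/k^2-2\big). \tag{C2}
$$

### 2. Average over the stacks

Define

$$
J=\int_{k\ge1}\tilde D\,\frac{d^3k}{(2\pi)^3},\qquad\gamma=\frac{96}{7\pi}J.
$$

For $k<1/2$, $\mathbf p\in S$ and $n\ne0$ we have $|\mathbf k+n\mathbf p|>1$. Moreover $\sum_{n\ge1}n^{-3}\mathbf 1_{nS}\le1$ almost everywhere, since $S$ meets the other shells in a null set and $\sum_{n\ge2}n^{-3}<1$. Using $|S|=7\pi^4/6$, a change of variables gives

$$
\frac1{|S|}\int_Sd^3p\sum_{n\ne0}\tilde D(\mathbf k+n\mathbf p)\le\frac{2(2\pi)^3J}{|S|}=\gamma.
$$

By Fubini, for almost every $\mathbf k$ there is thus a $\mathbf p$ for which (C1) holds and $(E-\tilde D(\mathbf k))+O\le\gamma$. For that $\mathbf p$ we have $EO\le\gamma\tilde D(\mathbf k)+\gamma^2/4$. Together with (C2), this yields

$$
\gamma\tilde D(\mathbf k)+\frac{\gamma^2}4\ge(2\pi G)^2\Big(\frac{\tilde h(k)^2}{k^2}-2\Big)_+^2\quad\text{for almost every }\mathbf k\text{ with }k<\tfrac12, \tag{C3}
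$$

where $(\cdot)_+$ is the positive part. Since $\tilde h(k)\to1$ as $k\to0$, we get $\gamma>0$, and the essential lower limit of $k^4\tilde D$ is at least $(2\pi G)^2/\gamma$. For monotone $\tilde D$ this implies (IR), which proves Theorem 2(ii).

### 3. Decoherence rate

Under the hypotheses of Theorem 3, the potential is Newtonian at all distances used above. We may therefore replace $h$ by the uniform density on an arbitrarily small ball. Letting its radius tend to zero in (C3) gives

$$
\tilde D(\mathbf k)\ge\frac{(2\pi G)^2}\gamma\Big(\frac1{k^4}-\frac4{k^2}\Big)-\frac\gamma4\quad\text{for almost every }\mathbf k\text{ with }k<\tfrac12.
$$

The function $w=1-\sin(kL)/kL$ satisfies $0\le w\le5/4$ and $\int_{\mathbf k}w/k^4=L/8\pi$. Hence

$$
\int_{k<1/2}\Big(\frac1{k^4}-\frac4{k^2}\Big)w\,\frac{d^3k}{(2\pi)^3}\ge\frac L{8\pi}-\frac5{4\pi^2}-\frac5{4\pi^2}\ge\frac{L-7}{8\pi}.
$$

The term $\gamma/4$ subtracts at most $5\gamma/768\pi^2$ from $\Lambda/m^2$. For $k\ge1$ and $L\ge7$ we have $w\ge6/7$, so these wavenumbers contribute at least $6J/7=\pi\gamma/16$. Since $\pi/16-5/768\pi^2>1/2\pi$,

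$$
\frac{\Lambda(L)}{m^2}\ge\frac\gamma{2\pi}+\frac{\pi G^2(L-7)}{2\gamma}\ge G\sqrt{L-7}. \tag{C4}
$$

This is Eq. (12). For Eq. (13), keep only the second term in the middle of (C4) and use $J\le2P/m$. This gives $P\Lambda\ge(7\pi^2/384)\,G^2m^3(L-7)$, and $7\pi^2/384>1/6$. ∎

## Appendix D: Models that are LOCC at large distances

### 1. A compactly supported minorant

Assume (UV) and fix $k_1>0$. We construct a bounded radial probability density $h_1$ of compact support such that

$$
\tilde h_1(k)^2\le\min\{1,\tilde D(k)/\tilde D(k_1)\}. \tag{D1}
$$

The construction is the classical infinite convolution of Ingham [20]. For $k\ge k_1$ let $\omega(k)=1+\frac12\log[\tilde D(k_1)/\tilde D(k)]$, and for $n\ge1$ let $q_n=\inf\{k\ge k_1:\omega(k)\ge n\}$. Then

$$
\sum_n\frac1{q_n}=\sum_n\int_{q_n}^\infty\frac{dk}{k^2}\le\int_{k_1}^\infty\frac{\omega(k)}{k^2}\,dk<\infty.
$$

Let $h_1$ be the convolution of the uniform densities on balls of radii $3e/q_n$. It is supported in a ball of finite radius $r_1=\sum_n3e/q_n$.

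The transform of the uniform density on a ball of radius $a$ has modulus at most $\min\{1,3/ka\}$. For $k\ge k_1$, at least $\lfloor\omega(k)\rfloor$ factors of $\tilde h_1$ therefore have modulus at most $1/e$. So $|\tilde h_1(k)|\le e^{1-\omega(k)}$, which gives (D1).

Let $h$ be supported in a ball of radius $r$, and let $f,g$ have supports at distance $d>2\max\{r,r_1\}$. By Newton's theorem, replacing $h$ by $h_1$ in Eq. (6) does not change their interaction $U(f,g)$. Also, $h_1*f$ and $h_1*g$ have disjoint supports.

### 2. Regions of given size

By (D1) and monotonicity, $\tilde D\ge\tilde D(k_1)\tilde h_1^2$. Plancherel's theorem then gives

$$
\|f-g\|_D^2\ge\tilde D(k_1)\big(\|h_1*f\|_2^2+\|h_1*g\|_2^2\big).
$$

If both regions have diameter at most $b$, each smeared weight occupies a volume at most $\Omega=\frac{4\pi}3(b+r_1)^3$. By Cauchy–Schwarz,

$$
|U(f,g)|\le\frac{G\,\Omega}{d-2r_1}\,\|h_1*f\|_2\,\|h_1*g\|_2 .
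$$

Thus $\mathcal R\ge0$ once $d-2r_1\ge G\Omega/\tilde D(k_1)$. This is the first claim of Theorem 2(iii).

### 3. Regions of any size

Assume also (IR), so that $\tilde D\ge s/k^4$ near the origin for some $s>0$. Put $\gamma_0=2(2\pi G)^2/s$. Choose $k_1$ so small that this lower bound holds on $(0,k_1]$ and $\gamma_0\le s/2k_1^4$. Then

$$
\tilde D(k)\ge\tilde h_1(k)^2\Big[\gamma_0+\frac{(2\pi G)^2}{\gamma_0k^4}\Big]\quad\text{for all }k. \tag{D2}
$$

Indeed, for $k\le k_1$ the bracket is at most $s/k^4$. For $k\ge k_1$ it is at most $\tilde D(k_1)$, and (D1) applies.

Let $N=\gamma_0\tilde h_1^2$ and $\tilde V_1=-4\pi G\tilde h_1^2/k^2$. For $d>2\max\{r,r_1\}$, the disjoint supports give $\int_{\mathbf k}N\overline{\tilde f}\tilde g=0$, so

$$
\int_{\mathbf k}(\tilde D+i\tilde V)\overline{\tilde f}\tilde g=\int_{\mathbf k}(\tilde D-2N+i\tilde V_1)\overline{\tilde f}\tilde g.
$$

Equation (D2) implies $4N\tilde D\ge4N^2+\tilde V_1^2$, that is, $|\tilde D-2N+i\tilde V_1|\le\tilde D$. Cauchy–Schwarz now gives Eq. (8). Hence $\ell_*\le2\max\{r,r_1\}$, which completes Theorem 2.

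### 4. Converse of Theorem 3

Let $h=h_1$ be smooth and supported in a ball of radius $\ell/2$. Define $\tilde D$ by equality in (D2), with any $\gamma_0>0$. This is the locally monitored model of Refs. [4,5] with compact smearing. It has finite heating, and the argument just given shows that $\ell_*\le\ell$. Since $h*h\ge0$,

$$
\frac{\Lambda(L)}{m^2}\le\gamma_0\|h\|_2^2+\frac{\pi G^2L}{2\gamma_0}.
$$

The minimum over $\gamma_0$ is $G\|h\|_2\sqrt{2\pi L}$. As $h$ approaches the uniform density on the ball, $\|h\|_2^2\to6/\pi\ell^3$, and the bound tends to $\sqrt{12}\,G\sqrt{L/\ell^3}$. Since $\sqrt{12}<3.5$, the claim follows. ∎

## References

1. S. Bose *et al.*, Phys. Rev. Lett. **119**, 240401 (2017).
2. C. Marletto and V. Vedral, Phys. Rev. Lett. **119**, 240402 (2017).
3. D. Kafri, J. M. Taylor and G. J. Milburn, New J. Phys. **16**, 065020 (2014).
4. A. Tilloy and L. Diósi, Phys. Rev. D **93**, 024026 (2016).
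5. A. Tilloy and L. Diósi, Phys. Rev. D **96**, 104045 (2017).
6. I. Layton, J. Oppenheim, A. Russo and Z. Weller-Davies, arXiv:2307.02557.
7. O. Angeli and M. Carlesso, *Entanglement in Markovian hybrid classical-quantum theories of gravity*, Phys. Rev. D **112**, 024047 (2025), arXiv:2501.16253.
8. D. Trillo and M. Navascués, Phys. Rev. D **111**, L121101 (2025), arXiv:2411.02287.
9. L. Braccini, E. Panella, A. Serafini, S. Bose and J. Oppenheim, *Millimetre-scale experiments can test the quantum nature of spacetime*, arXiv:2611.38148.
10. I. Layton and E. Panella, *Entanglement on a plate, served by classical gravity*, arXiv:2612.39828.
11. Y.-X. Wang, J. S. Pedernales and M. B. Plenio, *Recoverability of gravitational entanglement under decoherence*, arXiv:2611.05044.
12. D. Kafri and J. M. Taylor, *A noise inequality for classical forces*, arXiv:1311.4558.
13. G. Fabiano, T. Fujita, A. Matsumura and D. Carney, *Minimal noise in non-quantized gravity*, arXiv:2603.26075.
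14. A. Li, D. Miki and Y. Chen, *Universal bound for entanglement generation*, arXiv:2605.26215.
15. E. Panwar and A. Chaturvedi, *The speed limit of gravitational entanglement and the cost of noise*, arXiv:2611.21546.
16. F. Benatti, R. Floreanini and M. Piani, Phys. Rev. Lett. **91**, 070402 (2003).
17. L. Diósi and A. Tilloy, Open Syst. Inf. Dyn. **24**, 1740020 (2017).
18. M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. Lett. **80**, 5239 (1998).
19. P. Koosis, *The Logarithmic Integral I* (Cambridge University Press, 1988), Chap. VII.
20. A. E. Ingham, J. London Math. Soc. **9**, 29 (1934).
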